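\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{^{(n)}}

\title{\bf A short proof of the Wright--Fisher limit for evolutionary games with death-birth updating}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Y.-T.~Chen on spatial evolutionary games under weak selection. The theorem describes the joint limit of the density process of a voter model and the Radon--Nikodym derivative process that turns the voter model into a game with death-birth updating. Our proof rests on a pathwise comparison of two quadratic variations and on Dynkin's formula for a quadratic form. It needs no duality, no meeting times and no exponential moment estimates for the finite systems. It also removes one hypothesis of the theorem and relaxes another.
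\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}
The purpose of this paper is to simplify the proof of the diffusion approximation for evolutionary games with death-birth updating. This approximation was predicted by Ohtsuki, Hauert, Lieberman and Nowak \cite{OHLN}. Its mathematical form is the main theorem of Chen \cite[Theorem~4.6]{Chen}, which starts from a Wright--Fisher limit for the neutral model and transfers it to the game by a change of measure. We prove all three parts of that theorem, restated below as Theorem~\ref{thm:main}, using only textbook facts about martingales. Numbered references to \cite{Chen} are to the preprint of February 2017.

\subsection{The games and the neutral model}
Let $E$ be a set of $N\ge2$ sites. Let $q$ be an irreducible, reversible transition matrix on $E$, with zero diagonal and stationary distribution $\pi$. A configuration $\xi$ assigns to each site a type in $S=\{1,0\}$. Given a real payoff matrix $\Pi$ and a selection strength $w$, the payoff and the fitness at $x$ are
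\begin{equation}\label{gf}
g(x)=\sum_{y}q(x,y)\Pi\big(\xi(x),\xi(y)\big),\qquad f(x)=1-w+wg(x).
\end{equation}
Each site $x$ is vacated at rate one. It then receives the type of a site $y$, drawn with probability proportional to $q(x,y)f(y)$. In addition, each site is reset to type $\sigma$ at the mutation rate $\mu(\sigma)$. The neutral case $w=0$ is the voter model with mutation. Explicit limits are obtained for the generalized prisoner's dilemma
\begin{equation}\label{PD}
\Pi(\sigma,\tau)=b\tau-c\sigma,\qquad b,c\in\R.
\end{equation}

\subsection{Earlier work on the diffusion approximation}
The prediction in \cite{OHLN} comes from a pair approximation on large random $k$-regular graphs. For \eqref{PD}, it says that the density of $1$'s behaves like a Wright--Fisher diffusion whose drift has the sign of $b-ck$. The threshold $b=ck$ was confirmed on lattices by Cox, Durrett and Perkins \cite{CDP}. On large finite regular graphs it was confirmed, to first order in $w$, in \cite{Chen13}.

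For the neutral model, Wright--Fisher limits hold under mild mixing conditions, by work of Chen, Choi and Cox \cite{CCC} and Chen and Cox \cite{CC}. Taking such a limit as a hypothesis, \cite{Chen} studies the density $Y$, its martingale part $M$, and the Radon--Nikodym derivative process $D$ of the game with respect to the voter model. Tightness is obtained there from moments of $D$. These are bounded by exponential moments of time integrals of two-point densities, which are in turn bounded through meeting times of coalescing Markov chains. The limit is then identified by a moment closure derived from a Feynman--Kac duality. The later paper \cite{ChenRep} treats stronger selection, also by duality, and obtains a deterministic limit. We are not aware of a different proof of the theorem considered here.

\subsection{The present proof}
We keep the change of measure of \cite{Chen}, but we work with the stochastic logarithm $L$ of $D$. There are three steps.

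First, selection acts only where the types disagree, and disagreement is also what produces the noise in $Y$. For $w=O(1/N)$ this gives the \emph{pathwise} inequality
\[
d\la L\ra\le\kappa\,d\la M\ra
\]
with $\kappa$ independent of $N$ (Lemma~\ref{lem:compare}). The neutral hypothesis already controls $\la M\ra$, so tightness follows.

Second, the integrability of $D$ has to be checked only in the limit, where $\la L\ra_t\le\kappa t/4$. The limit of $D$ therefore has mean one, and this alone justifies passing to the limit in the change of measure. These two steps replace Propositions~3.1 and 4.12, Lemma~3.3 and most of Proposition~4.13 in \cite{Chen}.

Third, the moment closure is Dynkin's formula for the quadratic form
\[
N^{-2}\sum_{x,y}\xi(x)q^\ell(x,y)\xi(y).
\]
This function is $O(1/N)$, and its drift is, up to negligible terms, the difference that we need to show is small (Lemma~\ref{lem:closure}). This step replaces Lemmas~4.14 and 4.16, Proposition~4.15 and Section~8 of \cite{Chen}.

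Several ingredients have clear antecedents. The closure relation itself and the covariance computation for \eqref{PD} are due to Chen \cite[Proposition~4.15 and Lemma~7.1]{Chen}, whose argument uses exponentially weighted relatives of our Dynkin martingale. In expectation, the closure corresponds to the recurrences for meeting times in \cite{Chen13,Allen}. Discarding the drift of a small function is the perturbed test function method \cite{PSV}. The mean-one argument is that of Le Cam's lemmas on contiguity \cite[Chapter~6]{vdV}. Recovering $\la M\ra$ from the neutral limit follows \cite[Section~5]{CCC}. We do not revisit the further results of \cite{Chen} on occupation measures and absorbing probabilities.

\paragraph{Organization of the paper}
Section~\ref{sec:poisson} constructs the processes, and Section~\ref{sec:radon} compares their brackets. Section~\ref{sec:weak} states and proves the main theorem. Section~\ref{sec:compl} is not needed for that proof. It verifies the hypotheses on regular graphs and discusses a degenerate case.

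\section{Poisson construction of the evolutionary games}\label{sec:poisson}
For functions $u,u'$ on $E$, write $qu(x)=\sum_yq(x,y)u(y)$, $\pi(u)=\sum_x\pi(x)u(x)$ and $(u,u')=\pi(uu')$. Set $|\mu|=\mu(1)+\mu(0)$ and $\|\Pi\|=\max_{\sigma,\tau}|\Pi(\sigma,\tau)|$. Besides $g$ and $f$, we use the functions
\[
v(x)=\sum_yq(x,y)|\xi(y)-\xi(x)|\in[0,1],\qquad m(x)=\mu\big(1-\xi(x)\big).
\]
Their dependence on $\xi$ is suppressed. Inside time integrals they are evaluated at the current configuration.

We build a time change $\gamma>0$ into the construction. Under $\P$, take an initial configuration $\xi_0$ and independent Poisson processes $\Lambda(x,y)$ and $\Lambda^\sigma(x)$, of rates $\gamma q(x,y)$ and $\gamma\mu(\sigma)$. They generate a filtration $(\F_t)$. Site $x$ copies site $y$ when $\Lambda(x,y)$ jumps, and it takes type $\sigma$ when $\Lambda^\sigma(x)$ jumps. The result is the voter model $(\xi_t)$ run at speed $\gamma$, in which $x$ flips at rate $\gamma(v+m)(x)$.

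Let $\xi^x$ be $\xi$ flipped at $x$, and put $\nabla_xF(\xi)=F(\xi^x)-F(\xi)$ for $F:S^E\to\R$. By Dynkin's formula,
\begin{equation}\label{dynkin}
M^F_t=F(\xi_t)-F(\xi_0)-\gamma\int_0^t\sum_x(v+m)(x)\,\nabla_xF\,ds
\end{equation}
is a martingale, and $d\la M^F\ra=\gamma\sum_x(v+m)(x)(\nabla_xF)^2dt$. Checking the two values of $\xi(x)$ gives
\begin{equation}\label{flip}
\big(1-2\xi(x)\big)v(x)=q\xi(x)-\xi(x).
\end{equation}
Take $F(\xi)=\pi(\xi)$ and use $\pi q=\pi$. We find that the density $Y_t=\pi(\xi_t)$ has the martingale part
\begin{equation}\label{M}
M_t=Y_t-Y_0-\gamma\int_0^t\big[\mu(1)(1-Y_s)-\mu(0)Y_s\big]ds,
\end{equation}
and that
\begin{equation}\label{Mbounds}
d\la M\ra=\gamma\sum_x\pi(x)^2(v+m)(x)\,dt,\qquad |M_t|\le1+\gamma|\mu|t,\qquad|\Delta M|\le\pi_{\max}.
\end{equation}

As in \cite{Chen}, we always assume $0\le w\le(2+2\|\Pi\|)^{-1}$, so that
\begin{equation}\label{fbound}
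|f-1|\le(1+\|\Pi\|)w\le1/2.
\end{equation}
In the game, $x$ copies $y$ with probability $q(x,y)\big(1+h(x,y)\big)$, where
\[
h(x,y)=\frac{f(y)}{qf(x)}-1=w\,\frac{g(y)-qg(x)}{qf(x)}.
\]
Note that $|h|\le4\|\Pi\|w$, that $1/3\le1+h\le3$, and that $\sum_yq(x,y)h(x,y)=0$. By the last identity no compensator is needed in the following definitions, and both processes are $\P$-martingales:
\begin{equation}\label{LD}
L_t=\sum_{x,y}\int_0^th_{s-}(x,y)\,d\Lambda_s(x,y),\qquad D_t=\prod_{s\le t}(1+\Delta L_s).
\end{equation}
The product $D$ is the likelihood ratio of the parents chosen so far. It coincides with the process $D^w$ of \cite[Section~2]{Chen} run at speed $\gamma$. Define $\P^w$ by $d\P^w=D_t\,d\P$ on $\F_t$. Under $\P^w$, the intensity of $\Lambda(x,y)$ is multiplied by $1+h(x,y)$ and the mutations are unchanged. Thus $(\xi_t)$ under $\P^w$ is the game run at speed $\gamma$.

\section{Brackets of the Radon--Nikodym derivative processes}\label{sec:radon}
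Let $\Gamma(u,u')=q(uu')-(qu)(qu')$. Its value at $x$ is the covariance of $u$ and $u'$ under $q(x,\cdot)$. By reversibility,
\begin{equation}\label{cov}
\pi\big(\Gamma(u,u')\big)=\big(u,(I-q^2)u'\big).
\end{equation}
A jump of $\Lambda(x,y)$ moves $L$ by $h(x,y)$ and $M$ by $\pi(x)(\xi(y)-\xi(x))$. Mutations do not move $L$. Summing over $y$, we obtain under $\P$
\begin{equation}\label{brackets}
d\la L\ra=\gamma w^2\sum_x\frac{\Gamma(g,g)(x)}{qf(x)^2}\,dt,\qquad
d\la M,L\ra=\gamma w\sum_x\pi(x)\frac{\Gamma(\xi,g)(x)}{qf(x)}\,dt.
\end{equation}

\begin{lem}\label{lem:compare}
{\rm 1$^\circ$)} For every payoff matrix, $d\la L\ra\le32\|\Pi\|^2(w/\pi_{\min})^2\,d\la M\ra$.

\smallskip\noindent
{\rm 2$^\circ$)} Let $q$ be symmetric, let $\Pi$ be given by \eqref{PD}, and put $Q_j(z)=(1+z)(bz-c)^j$. Then
\begin{align*}
d\la M,L\ra&=\gamma w\,\big(\xi,(I-q)Q_1(q)\xi\big)\,dt+O(Nw^2)\,d\la M\ra,\\
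d\la L\ra&=\gamma Nw^2\big(\xi,(I-q)Q_2(q)\xi\big)\,dt+O(N^2w^3)\,d\la M\ra,
\end{align*}
where the implied constants depend only on $\Pi$.
\end{lem}

\begin{proof}
1$^\circ$) Fix $x$ and let $a=\Pi(\xi(x),\xi(x))$. We always have $|g(y)-a|\le2\|\Pi\|$. If $\xi(y)=\xi(x)$, then $|g(y)-a|\le2\|\Pi\|v(y)$. Hence
\[
(g(y)-a)^2\le4\|\Pi\|^2\big(|\xi(y)-\xi(x)|+v(y)\big).
\]
A variance is at most the mean square distance to any constant. Averaging over $y$ therefore gives $\Gamma(g,g)\le4\|\Pi\|^2(v+qv)$. Using $\pi q=\pi$ and \eqref{Mbounds}, we get
\begin{equation}\label{key}
\pi\big(\Gamma(g,g)\big)\le8\|\Pi\|^2\pi(v),\qquad\gamma\,\pi(v)\,dt\le\pi_{\min}^{-1}\,d\la M\ra.
\end{equation}
Since $qf\ge1/2$, the claim follows from \eqref{brackets}.

2$^\circ$) Now $\pi\equiv1/N$. We also have
\[
|\Gamma(\xi,g)(x)|=\Big|\sum_yq(x,y)\big(\xi(y)-\xi(x)\big)\big(g(y)-qg(x)\big)\Big|\le2\|\Pi\|v(x).
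\]
By this bound, \eqref{fbound} and \eqref{key}, replacing $qf$ by $1$ in \eqref{brackets} costs only the stated errors. It remains to apply \eqref{cov} with $g=(bq-c)\xi$.
\end{proof}

\section{Weak convergence of the game density processes}\label{sec:weak}
Consider a sequence $(E_n,q\n,\mu_n,\gamma_n,w_n)$ with $N_n=\#E_n\to\infty$ and $\gamma_n\to\infty$, together with initial laws $\lambda_n$. The payoff matrix is fixed. Objects of the $n$th model carry the index $n$, and we set
\[
Z\n=(Y\n,M\n,D\n),\qquad\nu_n=\sum_x\pi\n(x)^2.
\]
Processes are considered under the neutral law $\P\n$ unless stated otherwise. The symbol $\Rightarrow$ denotes convergence in law, with Skorokhod's $J_1$-topology on paths. A sequence is $C$-tight if it is tight and all its limit points have continuous paths.

\subsection{Main theorem}
\begin{ass}[Stationary distributions]\label{ass:pi}
\[
0<\liminf_{n}N_n\pi\n_{\min}\le\limsup_{n}N_n\pi\n_{\max}<\infty.
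\]
\end{ass}

\begin{ass}[Neutral limit]\label{ass:vm}
We have $Y\n\Rightarrow Y$, where, for some $\mu\in\R_+^2$ and a Brownian motion $B$,
\begin{equation}\label{WF}
dY_t=\big[\mu(1)(1-Y_t)-\mu(0)Y_t\big]dt+\sqrt{Y_t(1-Y_t)}\,dB_t.
\end{equation}
In the degenerate cases $Y\equiv0$ a.s.\ and $Y\equiv1$ a.s., it is understood that $\sup_n\gamma_n|\mu_n|<\infty$.
\end{ass}

\begin{ass}[Homogeneity of order $J$]\label{ass:hom}
There are constants $R_0=1$, $R_1=0$ and $R_2,\dots,R_J\ge0$ such that, for all $\ell\le J$ and $\vep>0$,
\[
\gamma_n\nu_n\,\pi\n\big\{x:\ |(q\n)^\ell(x,x)-R_\ell|>\vep\big\}\longrightarrow0.
\]
\end{ass}

\begin{ass}[Weak selection]\label{ass:w}
$w_n/\nu_n\to w_\infty\in[0,\infty)$.
\end{ass}

For a positive martingale $D$ with $D_0=1$ under $\P^{(\infty)}$, let $D\cdot\P^{(\infty)}$ be the law on path space that has density $D_t$ on the events up to time $t$.

\begin{thm}[Main theorem]\label{thm:main}
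Let Assumptions~\ref{ass:pi}, \ref{ass:vm} and \ref{ass:w} hold.
\begin{enumerate}
\item[\rm1$^\circ$)] The sequence $Z\n$ is $C$-tight. Suppose that $Z\n\Rightarrow(Y,M,D)$ along a subsequence, and let $\P^{(\infty)}$ be the limit law. Then $(Y,M,D)$ is a continuous semimartingale, and $(M,D)$ is a martingale in the filtration generated by $(Y,M,D)$. Along the same subsequence, $(Y\n,M\n)$ under $\P^{(n),w_n}$ converges in law to $(Y,M)$ under $D\cdot\P^{(\infty)}$.

\item[\rm2$^\circ$)] Suppose also that the $q\n$ are symmetric, that $\Pi$ is given by \eqref{PD}, and that Assumption~\ref{ass:hom} holds with $J=2$. Then every subsequential limit satisfies
\[
\la Y,D\ra_t=\la M,D\ra_t=w_\infty K_1\int_0^tD_sY_s(1-Y_s)\,ds,
\]
where $K_1=\frac12\big[b(R_2+R_1)-c(R_1+R_0)\big]$.

\item[\rm3$^\circ$)] If in addition Assumption~\ref{ass:hom} holds with $J=3$, then the whole sequence $Z\n$ converges in law. The limit is the solution, unique in law, of
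\begin{equation}\label{SDE}
\left\{\begin{aligned}
dY_t&=\big[\mu(1)(1-Y_t)-\mu(0)Y_t\big]dt+dM_t,\\
dM_t&=\sqrt{Y_t(1-Y_t)}\,dW^1_t,\\
dD_t&=w_\infty D_t\sqrt{Y_t(1-Y_t)}\,\Big[K_1\,dW^1_t+\sqrt{K_2-K_1^2}\,dW^2_t\Big],
\end{aligned}\right.
\end{equation}
with $M_0=0$, $D_0=1$ and $Y_0$ as in Assumption~\ref{ass:vm}. Here $(W^1,W^2)$ is a standard planar Brownian motion, and
\[
K_2=\tfrac12\big[b^2(R_3+R_2)-2bc(R_2+R_1)+c^2(R_1+R_0)\big].
\]
\end{enumerate}
\end{thm}

The proof shows that $K_2\ge K_1^2$ unless $w_\infty Y(1-Y)\equiv0$ a.s. In that case the last equation in \eqref{SDE} is read as $dD_t=0$.

\begin{cor}[Diffusion limit of the games]\label{cor:game}
Under the hypotheses of Theorem~\ref{thm:main} {\rm2$^\circ$)}, $Y\n$ under $\P^{(n),w_n}$ converges in law to the solution of
\begin{equation}\label{WFsel}
dY_t=\big[w_\infty K_1Y_t(1-Y_t)+\mu(1)(1-Y_t)-\mu(0)Y_t\big]dt+\sqrt{Y_t(1-Y_t)}\,dB_t,
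\end{equation}
with the same initial law as in Assumption~\ref{ass:vm}.
\end{cor}

\begin{rmk}[Comparison with the hypotheses in \cite{Chen}]
(1) When $\gamma_n/N_n$ is unbounded, \cite[Assumption~4.2]{Chen} also asks for the neutral limit without mutation from all Bernoulli product measures. We do not need this.

(2) In \cite[Assumption~4.4]{Chen}, the condition in Assumption~\ref{ass:hom} is imposed with $\vep=0$. Our version is weaker. For example, it holds on complete graphs with $R_2=R_3=0$, although $q^2(x,x)\ne0$ at every site.

(3) In \cite{Chen}, the convergence $\gamma_n\mu_n\to\mu$ is treated as a consequence of the neutral limit and is used throughout. We need only boundedness, which Lemma~\ref{lem:mut} proves outside the two degenerate cases. In those cases it has to be assumed: Example~\ref{eg:deg} shows that the theorem fails otherwise.
\end{rmk}

\subsection{Example: large regular graphs}
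Fix $k\ge3$, and let $q\n$ be the simple random walk kernel of a connected $k$-regular graph on $N_n$ vertices. Consider the following properties.
\begin{enumerate}
\item[(a)] For some fixed $\beta<1$, all eigenvalues of $q\n$ other than $1$ lie in $[-\beta,\beta]$.
\item[(b)] For each $r$, the fraction of vertices whose $r$-neighborhood is a tree tends to one.
\end{enumerate}
Uniform random $k$-regular graphs have these properties in probability \cite{Friedman,McKay}. Hence every subsequence has a further subsequence along which they hold almost surely.

\begin{prop}\label{prop:rrg}
Assume {\rm(a)} and {\rm(b)}, and let $\gamma_n=N_n(k-1)/[2(k-2)]$. Suppose that $\gamma_n\mu_n\to\mu$, that $N_nw_n\to w_\infty$, and that $Y\n_0$ converges in law. For the payoff matrix \eqref{PD}, all the hypotheses of Theorem~\ref{thm:main} {\rm3$^\circ$)} hold, with
\[
K_1=\frac{b-ck}{2k},\qquad K_2=\frac{b^2-2bc+kc^2}{2k}.
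\]
\end{prop}

This recovers the prediction of \cite{OHLN} for \eqref{PD}, including its time scale. The result is known: it follows from \cite{CCC,CC,Chen} and the meeting time asymptotics in \cite{ChenMeet}. In Section~\ref{sec:compl} we derive it in a few lines from the lemmas below.

\subsection{Proof of the main theorem: tightness}
We use two standard results on $\R^d$-valued, locally square-integrable martingales $X\n$ with $X\n_0=0$ and jumps bounded by constants $\delta_n\to0$. Here $[X]$ and $\la X\ra$ denote the matrices of optional and predictable brackets.
\begin{enumerate}
\item[(F1)] If the trace of $\la X\n\ra$ is $C$-tight, then $X\n$ is $C$-tight \cite[Theorem~VI.4.13 and Proposition~VI.3.26]{JS}.
\item[(F2)] If $X\n\Rightarrow X$, then $(X\n,[X\n])\Rightarrow(X,[X])$ \cite[Theorem~VI.6.26 and Corollary~VI.6.30]{JS}.
\end{enumerate}

\begin{lem}\label{lem:mart}
Let $X\n$ be martingales as above, with $\la X\n\ra$ continuous and $\sup_n\E|X\n_t|^2<\infty$ for every $t$. Suppose that $Y\n$ is adapted and that $(Y\n,X\n)\Rightarrow(Y,X)$ with $Y$ continuous. Then $X$ is a continuous martingale in the filtration of $(Y,X)$, and
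\[
\big(Y\n,X\n,[X\n],\la X\n\ra\big)\Rightarrow\big(Y,X,\la X\ra,\la X\ra\big).
\]
\end{lem}

\begin{proof}
The limit $X$ is continuous because $\delta_n\to0$. Let $s<t$, and let $\Phi$ be a bounded continuous function of finitely many values of the path up to time $s$. By the $L^2$ bound, the identity $\E[(X\n_t-X\n_s)\Phi(Y\n,X\n)]=0$ passes to the limit. So $X$ is a martingale. The convergence in (F2) holds jointly with $Y\n$, since $[X]=\la X\ra$ is a measurable function of $X$. Finally, each entry $U$ of $[X\n]-\la X\n\ra$ is a martingale of finite variation whose jumps are products of two coordinates of $\Delta X\n$. Doob's inequality gives
\[
\E\sup_{s\le t}U_s^2\le4\,\E[U]_t\le4\delta_n^2\,\E|X\n_t|^2\longrightarrow0.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:mut}
Under Assumption~\ref{ass:vm}, the sequence $\theta_n=\gamma_n|\mu_n|$ is bounded.
\end{lem}

\begin{proof}
Suppose that, along a subsequence, $\theta_n\to\infty$ and $u_n=\mu_n(1)/|\mu_n|\to u$. For $s<t$, \eqref{M} gives
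\[
\E\big[Y\n_t-u_n\,\big|\,\F_s\big]=e^{-\theta_n(t-s)}\big(Y\n_s-u_n\big).
\]
Multiplying by $Y\n_s-u_n$ and passing to the limit, we get $\E[(Y_t-u)(Y_s-u)]=0$. Letting $t\downarrow s$ shows that $Y\equiv u$, and then \eqref{WF} forces $u\in\{0,1\}$. But in these two cases $\theta_n$ is bounded by assumption.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main} 1$^\circ$)]
\emph{Step 1: the neutral bracket.} By Lemma~\ref{lem:mut} and \eqref{Mbounds}, the martingales $M\n$ are uniformly bounded on compact time intervals, and their jumps tend to zero uniformly. Take any subsequence along which $\gamma_n\mu_n$ converges. By \eqref{M}, $(Y\n,M\n)\Rightarrow(Y,M)$ along it, where $M_0=0$ and $Y-M$ is an adapted process of finite variation. By Lemma~\ref{lem:mart}, $M$ is a continuous martingale. It is therefore the martingale part of $Y$ in \eqref{WF}, whichever subsequence was taken. Lemma~\ref{lem:mart} now gives, along the whole sequence,
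\begin{equation}\label{neutral}
\big(Y\n,M\n,\la M\n\ra\big)\Rightarrow\big(Y,M,\la M\ra\big),\qquad\la M\ra_t=\int_0^tY_s(1-Y_s)\,ds.
\end{equation}

\emph{Step 2: the Radon--Nikodym derivatives.} Since $\nu_n\le\pi\n_{\max}$, Assumptions~\ref{ass:pi} and \ref{ass:w} show that $w_n/\pi\n_{\min}$ is bounded and that $w_n\to0$. By Lemma~\ref{lem:compare} 1$^\circ$), there is a constant $\kappa$ with
\begin{equation}\label{dom}
d\la L\n\ra\le\kappa\,d\la M\n\ra\quad\text{for all }n.
\end{equation}
Hence $\la L\n\ra$ is $C$-tight by \eqref{neutral}, and $\E(L\n_t)^2\le\kappa\,\E(M\n_t)^2$ is bounded in $n$. Also $|\Delta L\n|\le4\|\Pi\|w_n$. By (F1), $(Y\n,M\n,L\n)$ is $C$-tight.

Every subsequence thus has a further subsequence along which this triple converges, say to $(Y,M,L)$. Lemma~\ref{lem:mart} applies to $X\n=(M\n,L\n)$. So $(M,L)$ is a continuous martingale in the filtration of $(Y,M,L)$, and all the brackets converge jointly with the processes. For $|z|\le1/2$ we have $|\log(1+z)-z+z^2/2|\le|z|^3$. Hence, by \eqref{LD}, for large $n$,
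\[
\big|\log D\n_t-L\n_t+\tfrac12[L\n]_t\big|\le4\|\Pi\|w_n\,[L\n]_t.
\]
It follows that, along the further subsequence,
\begin{equation}\label{Dlimit}
Z\n\Rightarrow(Y,M,D),\qquad D=\exp\big(L-\tfrac12\la L\ra\big).
\end{equation}
This proves that $Z\n$ is $C$-tight and that every limit point has the form \eqref{Dlimit}. By \eqref{neutral} and \eqref{dom}, $\la L\ra_t\le\kappa t/4$. So $D$ is a martingale by Novikov's criterion. The pair $(M,D)$ remains a martingale in the smaller filtration generated by $(Y,M,D)$.

\emph{Step 3: the change of measure.} Let $Z\n\Rightarrow(Y,M,D)$ along a subsequence, and fix $t$. The variables $D\n_t$ are nonnegative, they converge in law to $D_t$, and $\E D\n_t=1=\E D_t$. They are therefore uniformly integrable \cite[Theorem~3.6]{Bil}. For every bounded continuous function $\Phi$ on path space,
\[
\E^{(n),w_n}\Phi\big((Y\n,M\n)_{\cdot\wedge t}\big)
=\E\n\Big[D\n_t\,\Phi\big((Y\n,M\n)_{\cdot\wedge t}\big)\Big]
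\longrightarrow\E^{(\infty)}\Big[D_t\,\Phi\big((Y,M)_{\cdot\wedge t}\big)\Big].
\]
Stopping at time $t$ moves a path by at most $e^{-t}$ in the Skorokhod metric of \cite[Section~3.5]{EK}. Since $t$ is arbitrary, the last assertion of 1$^\circ$) follows.
\end{proof}

\subsection{Proof of the main theorem: identification of limits}
For a polynomial $Q(z)=\sum_{\ell\le J}a_\ell z^\ell$, put $\rho(Q)=\frac12\sum_{\ell\le J}a_\ell R_\ell$. With $Q_1,Q_2$ as in Lemma~\ref{lem:compare}, we have $K_1=\rho(Q_1)$ and $K_2=\rho(Q_2)$.

\begin{lem}\label{lem:closure}
Suppose that the $q\n$ are symmetric, that $\gamma_n|\mu_n|$ is bounded, and that Assumption~\ref{ass:hom} holds for some $J$. For every polynomial $Q$ of degree at most $J$ and every $T>0$,
\[
\E\n\sup_{t\le T}\left|\frac{\gamma_n}{N_n}\int_0^t\big(\xi_s,(I-q\n)Q(q\n)\xi_s\big)\,ds-\rho(Q)\la M\n\ra_t\right|\longrightarrow0.
\]
\end{lem}

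\begin{proof}
We drop the index $n$. By linearity we may take $Q(z)=z^\ell$. Here $\pi\equiv1/N$ and $\nu=1/N$. Let
\[
F(\xi)=N^{-2}\sum_{x,y}\xi(x)q^\ell(x,y)\xi(y)\in[0,1/N].
\]
Since $q^\ell$ is symmetric,
\[
\nabla_xF=N^{-2}\big[2\big(1-2\xi(x)\big)q^\ell\xi(x)+q^\ell(x,x)\big],\qquad|\nabla_xF|\le3N^{-2}.
\]
By \eqref{flip},
\[
\sum_xv(x)\nabla_xF=-\frac2N\big(\xi,(I-q)q^\ell\xi\big)+N^{-2}\sum_xv(x)q^\ell(x,x).
\]
Insert this in \eqref{dynkin}, and recall that $d\la M\ra=\gamma N^{-2}\sum_x(v+m)(x)\,dt$. We obtain the exact identity
\begin{align*}
\frac{2\gamma}N\int_0^t\big(\xi_s,(I-q)q^\ell\xi_s\big)ds-R_\ell\la M\ra_t
={}&\big[F(\xi_0)-F(\xi_t)\big]+M^F_t\\
&+\gamma\int_0^t\sum_xm(x)\big[\nabla_xF-R_\ell N^{-2}\big]ds\\
&+\gamma N^{-2}\int_0^t\sum_xv(x)\big[q^\ell(x,x)-R_\ell\big]ds.
\end{align*}
We bound the absolute values of the four terms on the right for $t\le T$. Note that $\E\la M\ra_T=\E M_T^2$ is bounded in $n$, by \eqref{Mbounds}.

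The first term is at most $1/N$. For the second, $\la M^F\ra\le9N^{-2}\la M\ra$, so Doob's inequality gives $\E\sup_{t\le T}|M^F_t|=O(1/N)$. The third is at most $(3+R_\ell)\gamma|\mu|T/N$. For any $\vep>0$, the fourth is at most
\[
\vep\la M\ra_T+(1+R_\ell)\,T\,\frac\gamma N\,\pi\big\{x:\ |q^\ell(x,x)-R_\ell|>\vep\big\}.
\]
Let $n\to\infty$ and then $\vep\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main} 2$^\circ$) and 3$^\circ$)]
Consider a limit point \eqref{Dlimit}. By symmetry, $\nu_n=1/N_n$, so $N_nw_n\to w_\infty$. The error terms in Lemma~\ref{lem:compare} 2$^\circ$) are therefore $O(w_n)\,d\la M\n\ra$. Apply Lemma~\ref{lem:closure} to $Q_1$, which has degree at most two. Since the brackets converge, we get
\begin{equation}\label{ML}
\la M,L\ra=w_\infty K_1\la M\ra.
\end{equation}
As $dD=D\,dL$ and $Y-M$ has finite variation, \eqref{ML} and \eqref{neutral} prove 2$^\circ$).

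When $J=3$, Lemma~\ref{lem:closure} applies to $Q_2$ as well, and gives
\begin{equation}\label{LL}
\la L\ra=w_\infty^2K_2\la M\ra.
\end{equation}
In particular $w_\infty^2(K_2-K_1^2)\la M\ra=\la L-w_\infty K_1M\ra\ge0$, which justifies the comment after the theorem. By \eqref{neutral}, \eqref{ML} and \eqref{LL}, the bracket matrix of $(M,L)$ is $\int_0^\cdot\Sigma_s\Sigma_s^\top ds$, where
\[
\Sigma_s=\sqrt{Y_s(1-Y_s)}\begin{pmatrix}1&0\\ w_\infty K_1&w_\infty\sqrt{K_2-K_1^2}\end{pmatrix}.
\]
A continuous martingale that starts at zero and has such brackets equals $\int_0^\cdot\Sigma\,dW$, for a Brownian motion $W$ on an extension of the probability space \cite[Theorem~II.7.1$'$]{IW}. Thus $(Y,M,D)$ solves \eqref{SDE}.

The equation for $Y$ has a Lipschitz drift and a $\frac12$-H\"older noise coefficient. It therefore has pathwise uniqueness, by the Yamada--Watanabe criterion \cite[Theorem~IX.3.5]{RY}. Given $(Y,W)$, the process $M$ is a stochastic integral and $D$ is a stochastic exponential. So \eqref{SDE} has pathwise uniqueness, and hence uniqueness in law. All limit points of $Z\n$ coincide, which proves 3$^\circ$).
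\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:game}]
By 1$^\circ$), every subsequence has a further subsequence along which $Y\n$ under $\P^{(n),w_n}$ converges to $Y$ under some $D\cdot\P^{(\infty)}$. By 2$^\circ$) and Girsanov's theorem, $M-w_\infty K_1\la M\ra$ is a continuous local martingale under this law, with bracket $\int_0^\cdot Y_s(1-Y_s)\,ds$. So $Y$ solves \eqref{WFsel}. Its initial law is unchanged because $D_0=1$, and \eqref{WFsel} has uniqueness in law by the same criterion as above.
\end{proof}

\section{Complements on the neutral limit}\label{sec:compl}
Lemma~\ref{lem:closure} does not use Assumption~\ref{ass:vm}. It can therefore be used to verify that assumption.

\begin{proof}[\bf Proof of Proposition~\ref{prop:rrg}]
Let $R_\ell$ be the $\ell$-step return probability of simple random walk on the $k$-regular tree, so that $R_2=1/k$ and $R_3=0$. This walk returns to its starting point with probability $1/(k-1)$. Hence
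\[
R_*:=\sum_{\ell\ge0}R_\ell=\frac{k-1}{k-2}=\frac{2\gamma_n}{N_n}.
\]
By (b), Assumption~\ref{ass:hom} holds for every $J$. Only Assumption~\ref{ass:vm} remains to be checked.

By \eqref{Mbounds}, $d\la M\n\ra\le\frac12R_*(1+|\mu_n|)\,dt$. So $(Y\n,M\n)$ is $C$-tight, by (F1) and \eqref{M}. Lemma~\ref{lem:mart} applies to any limit point $(Y,M)$, and $Y$ has the drift in \eqref{WF}. Take $Q(z)=1+z+\dots+z^{J-1}$, so that $(I-q)Q(q)=I-q^J$. By (a) and the identity $(\xi,\xi)=\pi(\xi)$,
\[
\big|\big(\xi,(I-q^J)\xi\big)-\pi(\xi)\big(1-\pi(\xi)\big)\big|\le\beta^J.
\]
Lemma~\ref{lem:closure} then yields
\[
\Big|R_*\int_0^tY_s(1-Y_s)\,ds-(R_0+\dots+R_{J-1})\la M\ra_t\Big|\le R_*\beta^Jt.
\]
Letting $J\to\infty$ gives $\la M\ra_t=\int_0^tY_s(1-Y_s)\,ds$. Thus $Y$ solves \eqref{WF}, and uniqueness in law completes the proof.
\end{proof}

Finally, we show that the last sentence of Assumption~\ref{ass:vm} cannot be omitted.

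\begin{eg}\label{eg:deg}
Take the complete graph on $N=N_n$ sites, with $\gamma_n=N$, $\mu_n(1)=N$, $\mu_n(0)=N^2$ and $\xi_0\equiv0$. New $1$'s appear at total rate at most $N^2(N+1)$, and each $1$ disappears at rate at least $N^3$. The number of $1$'s is therefore dominated by a stationary infinite-server queue, whose marginal law is Poisson with mean at most $2$. For $\vep>0$, this gives
\[
\P\n\Big(\sup_{t\le T}Y\n_t\ge\vep\Big)\le\big(1+TN^2(N+1)\big)\,\P\big(\mathrm{Poisson}(2)\ge\vep N-1\big)\longrightarrow0.
\]
So $Y\n\Rightarrow0$, and the zero process solves \eqref{WF} with $\mu=0$.

On the other hand, \eqref{Mbounds} gives $\la M\n\ra_1\ge N\int_0^1(1-Y\n_s)\,ds$, which tends to infinity in probability. If $\tau$ is the first time that $|M\n|$ exceeds a fixed level $A$, then $\E\n\la M\n\ra_{1\wedge\tau}\le(A+1)^2$. Hence $\P\n(\tau>1)\to0$ for every $A$, and $M\n$ is not tight.
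\end{eg}

\section*{List of frequent notations}
\begin{tabular}{ll}
$q$, $\pi$, $(\cdot,\cdot)$ & the kernel, its stationary distribution, the inner product of $L^2(\pi)$\\
$g$, $f$ & payoff and fitness, see \eqref{gf}\\
$v$, $m$ & flip rates due to voting and to mutation\\
$\gamma$, $w$, $\nu$ & time change, selection strength, $\sum_x\pi(x)^2$\\
$Y$, $M$ & the density and its martingale part, see \eqref{M}\\
$D$, $L$ & the Radon--Nikodym derivative and its stochastic logarithm, see \eqref{LD}\\
$R_\ell$ & limiting return probabilities, see Assumption~\ref{ass:hom}
\end{tabular}

\end{document}
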